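\documentclass[twoside,10pt,a4paper]{article}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf Global large solutions for a compressible heat-conducting gas with Maxwellian viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier--Stokes equations for a heat-conducting ideal polytropic gas whose viscosity is proportional to the temperature $\theta$, as it is for Maxwellian molecules.
We prove that a unique global strong solution exists for arbitrarily large initial data and every adiabatic exponent $\gamma>1$, provided that the thermal conductivity is $O(\theta^4)$ at absolute zero and dominates the viscosity at high temperatures.
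This covers the conductivities $\theta^\beta$ with $\beta\geq4$, and conductivities which coincide with the Chapman--Enskog law above an arbitrarily small temperature.
In contrast with earlier results for temperature dependent viscosity, no parameter is restricted in terms of the data.
For the unmodified Chapman--Enskog law we show that a solution can break down only if both the temperature and the specific volume reach zero.
\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, the one-dimensional flow of a viscous and heat-conducting gas is governed by the compressible Navier--Stokes equations
\begin{subequations}\label{cns}
\begin{align}
&\tau_t=u_x,\\
&u_t+P_x=\left[\frac{\nu u_x}{\tau}\right]_x,\\
&c_v\theta_t+Pu_x=\left[\frac{\kappa\theta_x}{\tau}\right]_x+\frac{\nu u_x^2}{\tau}.
\end{align}
\end{subequations}
Here $t>0$, $x\in\I:=(0,1)$, and the unknowns are the specific volume $\tau$, the velocity $u$, and the temperature $\theta$.
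The gas is ideal and polytropic, that is, $P=R\theta/\tau$ and $c_v=R/(\gamma-1)$ with constants $R>0$ and $\gamma>1$.
The longitudinal viscosity $\nu=2\mu+\lambda$ and the thermal conductivity $\kappa$ are positive functions of $\theta$.
We prescribe the initial and boundary conditions
\begin{alignat}{2}
(\tau,u,\theta)(0,x)&=(\tau_0,u_0,\theta_0)(x),\qquad&& x\in\I,\label{initial}\\
(u,\theta_x)(t,0)&=(u,\theta_x)(t,1)=0,&& t\geq0.\label{bdy}
\end{alignat}

The dependence of $\nu$ and $\kappa$ on the temperature is dictated by kinetic theory.
For a repulsive intermolecular potential $r^{-a}$, the Chapman--Enskog expansion \cite{CC} gives
\begin{equation}\label{CE}
\nu=\bar\nu\theta^{\alpha},\qquad \kappa=\bar\kappa\theta^{\alpha},\qquad \alpha=\frac{a+4}{2a}.
\end{equation}
The case $a=4$, $\alpha=1$ is that of Maxwellian molecules.
As Wan and Wang \cite{WW} point out, global solvability for large data and general $\gamma$ is not known for such coefficients.

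Let us recall what is known for large data.
Kazhikhov and Shelukhin \cite{KS} settled the case of constant coefficients.Their representation of $\tau$ survives when only $\kappa$ depends on the temperature; see \cite{Ka,JK,PZ}.
It breaks down when $\nu$ depends on $\theta$, and, to our knowledge, each of the available theorems for that case restricts some parameter in terms of the initial data.
Liu, Yang, Zhao, and Zou \cite{LYZZ} take $\gamma-1$ small, and so do Wan and Wang \cite{WW}, who treat spherically and cylindrically symmetric flows.
Wang and Zhao \cite{WZ} and Sun, Zhang, and Zhao \cite{SZZ} allow any $\gamma$, but need the exponent of $\theta$ in the viscosity to be small.
The same is true of the recent work of Wang and Zhang \cite{WaZh} for $H^1$ data.
Li, Lu, and Shang \cite{LLS} consider $\nu=\bar\nu\theta^\alpha$ and $\kappa=\bar\kappa\theta^\beta$ with $\alpha>2$ and $\beta>2\alpha+4$, and need a boundary temperature which is high compared with the data.

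Our aim is a global existence theorem with no such restriction for the viscosity of Maxwellian molecules.
We assume that
\begin{equation}\label{transport}
\nu(\theta)=\bar\nu\theta,\qquad 0<\kappa\in C^3(0,\infty),\qquad \kappa(\theta)\geq c_v\nu(\theta)\ \text{ for all large }\theta,
\end{equation}
where $\bar\nu>0$ is a constant.
A monatomic gas of Maxwellian molecules has $\kappa=\frac{15}{8}c_v\nu$ and thus satisfies \eqref{transport}.
The initial data are supposed to satisfy
\begin{equation}\label{data}
(\tau_0,u_0,\theta_0)\in H^2(\I),\qquad \min\tau_0>0,\qquad\min\theta_0>0,\qquad (u_0,\theta_{0x})|_{\partial\I}=0.
\end{equation}
We denote by $X(T)$ the set of triples $(\tau,u,\theta)\in C([0,T];H^2(\I))$ with $\tau>0$, $\theta>0$, and
$(u_t,\theta_t)\in C([0,T];L^2(\I))\cap L^2(0,T;H^1(\I))$.
Our main result is the following.

\begin{theorem}\label{thm}
Let $\gamma>1$. Suppose that \eqref{transport} holds and that
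\begin{equation}\label{cold}
\limsup_{\theta\to0}\,\theta^{-4}\kappa(\theta)<\infty .
\end{equation}
Then, for all initial data satisfying \eqref{data}, the problem \eqref{cns}--\eqref{bdy} has a unique global solution, which belongs to $X(T)$ for every $T>0$.
In particular, $\tau$ and $\theta$ are bounded from above and away from zero on every finite time interval.
\end{theorem}

Without \eqref{cold} we obtain a continuation criterion. It applies in particular to the monatomic gas of Maxwellian molecules with its exact Chapman--Enskog coefficients.

\begin{theorem}\label{thm2}
Let $\gamma>1$, and suppose that \eqref{transport} and \eqref{data} hold.
If the maximal existence time $T^*$ of the solution to \eqref{cns}--\eqref{bdy} is finite, then
\[
\inf_{[0,T^*)\times\I}\theta=0\qquad\text{and}\qquad\inf_{[0,T^*)\times\I}\tau=0 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm} covers $\kappa=\bar\kappa\theta^\beta$ for all $\bar\kappa>0$ and $\beta\geq4$. Such exponents occur in radiative heat conduction \cite{ZR}.
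Moreover, \eqref{cold} concerns only an arbitrarily small neighbourhood of absolute zero.
For any $\theta_*>0$, the theorem therefore applies to a monatomic gas of Maxwellian molecules whose conductivity has been modified for $\theta<\theta_*$ alone.
The viscosity is not modified, and it degenerates at $\theta=0$.
\end{remark}

\begin{remark}
We do not settle the problem for the exact law \eqref{CE}. For Maxwellian molecules, Theorem \ref{thm2} reduces it to the positivity of the temperature, which we prove only under \eqref{cold}.
Our argument uses that $\nu/\theta$ is constant and that the flow is one-dimensional, and it does not give the large-time behavior.
\end{remark}

We now describe the ideas of the proof. There are three of them.
\begin{enumerate}
\item[1.] When $\nu$ is proportional to $\theta$, the pressure is proportional to $\nu/\tau$.
In suitable units the total normal pressure is then $F=P(1-u_x)$, and $1-u_x$ solves a \emph{linear} Fokker--Planck equation.
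Kato's inequality \cite{Kato} shows that the impulse $\int F_+\dd t$ is bounded and Lipschitz continuous in $x$, whatever the coefficient $P$ may be.
A maximum principle for the effective viscous flux of a barotropic fluid was exploited in a related way in \cite{CDNP}.

\item[2.] The main difficulty is to keep $\theta$ away from zero.
Without heat conduction this would follow from the minimum principle for the entropy, but heat conduction destroys that principle (see \cite{GP}).
We compare $(\theta,\tau)$ with an almost isentropic state $(\vartheta,V)$, which solves an ordinary differential equation driven by $F_+$.
A pointwise comparison is impossible, since it would involve $\tau_x$.
We compare instead the \emph{integrals over all intervals}.
On an extremal interval only the heat flux through the two endpoints enters, and its size is controlled by extremality.

\item[3.] A second comparison over intervals bounds $\theta$ from above by a Dini integral of a modulus of continuity for $u$.
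If $\theta\leq M$, we obtain a H\"older exponent of order $M^{-1/2}$. This leads to $M\leq C\sqrt M\ln M$, which closes the estimate.
\end{enumerate}
The two comparison arguments are in the spirit of the comparison of mass concentrations \cite{Ta} and of the method of moduli of continuity \cite{KNV}.
The test function in the H\"older estimate is modelled on the self-similar solutions of Barenblatt's equation \cite{KPV}.

The paper is organized as follows.
Section \ref{sec2} contains the \emph{a priori} estimates.
The basic energy estimate and the bounds for the impulse are given in Subsections \ref{s1} and \ref{s2}, the pointwise bounds in Subsections \ref{s3} and \ref{s4}, and the estimates on derivatives in Subsection \ref{s5}.
The theorems are proved in Section \ref{sec3}.

\bigbreak
\noindent{\bf Notations}.
We write $\|\cdot\|$, $\|\cdot\|_k$, and $\|\cdot\|_{L^p}$ for the norms of $L^2(\I)$, $H^k(\I)$, and $L^p(\I)$, and we set $f_+:=\max\{f,0\}$.
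The letter $J$ stands for an interval $[x_1,x_2]\subset\mathbb R$ of length $\ell=x_2-x_1\leq1$, and $[f]_J:=f(x_2)-f(x_1)$.
Positive constants are denoted by $C$ and $c$.

\section{A priori estimates}\label{sec2}

Throughout this section \eqref{transport} holds, $T<\infty$ is fixed, and $(\tau,u,\theta)$ is a solution of \eqref{cns}--\eqref{bdy} which belongs to $X(T')$ for every $T'<T$.
Constants may depend on $T$, the coefficients, and the initial data, but not on $t$ or $T'$.

Replace $(\tau,u,\theta)$ by $(\bar\nu\tau/R,\ \bar\nu u/R,\ \bar\nu^2\theta/R)$.
This preserves \eqref{transport} and \eqref{cold}, and allows us to assume that $R=\bar\nu=1$.
With
\[
\zeta:=1-u_x,\qquad F:=P\zeta=\frac{\theta\zeta}{\tau},\qquad q:=\frac{\kappa\theta_x}{\tau},
\]
the system \eqref{cns} becomes
\begin{equation}\label{sys}
\tau_t=1-\frac{\tau F}{\theta},\qquad u_t=-F_x,\qquad c_v\theta_t=q_x+\frac{\tau F^2}{\theta}-F .
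\end{equation}
The functions $F$ and $q$ are continuous, and $F_x=q=0$ on $\partial\I$.
Whenever convenient we extend $\tau$, $\theta$, $\zeta$, and $F$ to even, $2$-periodic functions of $x\in\mathbb R$.
Then $\theta$ is $C^1$ in $x$, the flux $q$ is continuous, and the equations for $\tau$ and $\theta$ hold on $\mathbb R$.

\subsection{Basic energy estimate}\label{s1}

\begin{lemma}\label{lem_bas}
The volume $\int_\I\tau\dd x=:\bar\tau$ is constant, and
\[
\sup_{t<T}\big(\|u(t)\|+\|\theta(t)\|_{L^1}\big)+\int_0^T\|\theta(t)\|_{L^\infty}\dd t\leq C .
\]
\end{lemma}

\begin{proof}
The integrals of $\tau$ and $c_v\theta+\frac12u^2$ are conserved, and
\[
\frac{\mathrm d}{\mathrm dt}\int_\I(c_v\ln\theta+\ln\tau)\dd x=\int_\I\left[\frac{\kappa\theta_x^2}{\tau\theta^2}+\frac{u_x^2}{\tau}\right]\mathrm dx .
\]
By Jensen's inequality the entropy on the left is bounded from above. Hence the right-hand side is integrable over $(0,T)$.
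Fix $\theta_1\geq\sup_t\|\theta(t)\|_{L^1}$ such that
\begin{equation}\label{theta1}
\kappa(\theta)\geq c_v\theta\qquad\text{for }\theta\geq\theta_1 .
\end{equation}
Since $\min_x\theta\leq\theta_1$, we have
\[
\big\|(\sqrt\theta-\sqrt{\theta_1})_+\big\|_{L^\infty}^2
\leq\Big(\int_{\{\theta>\theta_1\}}\frac{|\theta_x|}{2\sqrt\theta}\dd x\Big)^2
\leq\frac{\bar\tau}{4c_v}\int_\I\frac{\kappa\theta_x^2}{\tau\theta^2}\dd x,
\]
which completes the proof.
\end{proof}

\subsection{Bounds for the impulse}\label{s2}

By \eqref{sys}, the function $g=\zeta$ solves the linear problem
\begin{equation}\label{FP}
g_t=(Pg)_{xx},\qquad (Pg)_x|_{\partial\I}=0 .
\end{equation}

\begin{lemma}\label{lem_kato}
Let $g\in C([0,T'];H^1(\I))$ solve \eqref{FP}, with $g_t\in L^2((0,T')\times\I)$. Then, for $0\leq t_1\leq t_2\leq T'$,
\[
\|g_+(t_2)\|_{L^1}\leq\|g_+(t_1)\|_{L^1},\qquad
\Big\|\partial_x\int_{t_1}^{t_2}Pg_+\dd t\Big\|_{L^\infty}\leq\|g_+(t_1)\|_{L^1}.
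\]
\end{lemma}

\begin{proof}
For almost every $t$, the function $h:=Pg$ lies in $H^2(\I)$ and $h_x|_{\partial\I}=0$.
If $\psi$ is smooth and nondecreasing, integration by parts gives
\[
\int_0^x\psi(h)h_{xx}\dd y\leq\psi(h)h_x(x)\leq-\int_x^1\psi(h)h_{xx}\dd y .
\]
Let $\psi$ tend pointwise to the indicator function of $(0,\infty)$.
Almost everywhere we have $1_{\{h>0\}}h_{xx}=\partial_tg_+$ and $1_{\{h>0\}}h_x=\partial_xh_+$.
Integrating in time, we obtain
\[
\int_0^x\big(g_+(t_2)-g_+(t_1)\big)\dd y\leq\partial_x\int_{t_1}^{t_2}h_+\dd t\leq\int_x^1\big(g_+(t_1)-g_+(t_2)\big)\dd y .
\]
Both assertions follow.
\end{proof}

Put $A:=\|1-u_{0x}\|_{L^\infty}\geq1$, and let $U$ be the solution of the linear problem
\begin{equation}\label{U}
U_t=(PU_x)_x,\qquad U(t,0)=0,\quad U(t,1)=A,\qquad U(0,x)=Ax .
\end{equation}
By linear parabolic theory, $U$ has the same regularity as $u$.
In particular, $U_x$ satisfies the assumptions of Lemma \ref{lem_kato}.
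We extend $U_x$ evenly and $2$-periodically, so that the equation in \eqref{U} holds on $\mathbb R$.

\begin{lemma}\label{lem_imp}
We have $|\zeta|\leq U_x$ and
\begin{gather}
\Big|\partial_x\int_{t_1}^{t_2}F_+\dd t\Big|\leq A\qquad\text{for }0\leq t_1\leq t_2<T,\label{lip}\\
\sup_{x}\int_0^T|F|\dd t\leq C,\qquad \lim_{t_0\to T}\,\sup_x\int_{t_0}^T|F|\dd t=0 .\label{imp}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_kato} to $g=\pm\zeta-U_x$, which is initially nonpositive, to get $|\zeta|\leq U_x$.
Applied to $g=\zeta$, the lemma gives \eqref{lip}, because $\|\zeta\|_{L^1}\leq\int_\I U_x\dd x=A$.

The function $H(t,x):=\int_0^tPU_x\dd s$ is nondecreasing in $t$, and $|H_x|=|U-Ax|\leq A$. Moreover,
\[
\frac{\mathrm d}{\mathrm dt}\int_\I\tau H\dd x=\int_\I(\theta U_x-uH_x)\dd x\leq A\|\theta\|_{L^\infty}+A\|u\| .
\]
By Lemma \ref{lem_bas}, $\bar\tau\min_xH\leq C$, and so $H\leq C$.
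Being monotone, bounded, and equi-Lipschitz, $H(t,\cdot)$ converges uniformly as $t\to T$.
Since $|F|\leq H_t$, this proves \eqref{imp}.
\end{proof}

\subsection{Lower bound for the temperature}\label{s3}

In this subsection we assume \eqref{cold}, so that $\kappa(\theta)\leq\kappa_*\theta^4$ for $\theta\leq1$ and some constant $\kappa_*$.
We set
\begin{equation}\label{const}
L:=\frac{3A}{c_v},\qquad N:=32L(1+2^8\kappa_*),\qquad \delta:=\frac1{4N(1+c_v)} .
\end{equation}
Then each of the numbers $N\delta$, $Nc_v\delta$, $L\delta$, and $7A\delta$ is at most $\frac14$.
By \eqref{imp}, there is a time $t_0<T$ such that
\[
I(t,x):=\int_{t_0}^tF_+(s,x)\dd s\leq\tfrac12c_v\delta\qquad\text{for }t_0\leq t<T .
\]
For each $x$ we define the comparison state $(\vartheta,V)$ by
\begin{equation}\label{ode}
c_v\vartheta_t=(1-N\vartheta)F_+-(1+N\vartheta)\frac{\vartheta}{V},\qquad
V:=\frac{\mathrm e^{-2NI}}{K}\Big(N+\frac1\vartheta\Big)^{c_v}.
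\end{equation}
The initial value is the constant $\vartheta(t_0)=\vartheta_0:=\frac12\min\{\delta,\min_x\theta(t_0)\}$.
The constant $K>0$ is chosen so that $V(t_0)=\min_x\tau(t_0)$.
For $N=0$ the state $(\vartheta,V)$ would be isentropic.
The terms containing $N$ allow it to lose a bounded amount of entropy, and this will pay for the heat conduction.

\begin{lemma}\label{lem_bar}
The functions $\vartheta$ and $V$ are defined on $[t_0,T)$ and satisfy
\begin{equation}\label{bar}
\inf\vartheta>0,\qquad\vartheta\leq\delta,\qquad |\vartheta_x|\leq L,\qquad V_t\leq1-\frac{VF_+}{\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
As long as $\vartheta>0$, we have $c_v\vartheta_t\leq F_+$ and hence $\vartheta\leq\delta$. Furthermore,
\[
(\ln V)_t=-2NF_+-\frac{c_v\vartheta_t}{\vartheta(1+N\vartheta)}
=\frac1V-\left[2N+\frac{1-N\vartheta}{\vartheta(1+N\vartheta)}\right]F_+\leq\frac1V-\frac{F_+}{\vartheta}.
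\]
This is the last inequality in \eqref{bar}.
It implies $V\leq V(t_0)+T$, and so
\[
\vartheta^{-c_v}\leq K\mathrm e^{Nc_v\delta}\big(V(t_0)+T\big).
\]
Thus the solution of \eqref{ode} exists on $[t_0,T)$ and has a positive lower bound.

To estimate $\vartheta_x$, put $\varphi:=-N^{-1}\ln(1-N\vartheta)$. Then
\[
(c_v\varphi-I)_t=-g,\qquad g:=\frac{(1+N\vartheta)\,\vartheta}{(1-N\vartheta)\,V}.
\]
Regard $g$ as a function of $(\varphi,I)$.
We have $g_I=2Ng$ and, since $g/\vartheta$ increases with $\vartheta$,
\[
g_\varphi\geq(1-N\vartheta)\frac g\vartheta\geq\frac g{2\delta}.
\]
As $I$ is Lipschitz in $x$, so is $\varphi$. For almost every $x$, the function $\psi:=c_v\varphi_x-I_x$ satisfies $\psi(t_0)=0$ and
\[
\psi_t=-\frac{g_\varphi}{c_v}\left[\psi+\Big(1+\frac{2Nc_vg}{g_\varphi}\Big)I_x\right].
\]
Here $0\leq2Nc_vg/g_\varphi\leq4Nc_v\delta\leq1$, and $|I_x|\leq A$ by \eqref{lip}.
Therefore $|\psi|\leq2A$, and $|\vartheta_x|\leq|\varphi_x|\leq3A/c_v=L$.
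\end{proof}

The next lemma is the key step of the paper.

\begin{lemma}\label{lem_low}
If \eqref{cold} holds, then $\theta>\vartheta$ on $[t_0,T)\times\I$. In particular,
\begin{equation}\label{low}
\inf_{[0,T)\times\I}\theta>0 .
\end{equation}
\end{lemma}

\begin{proof}
For an interval $J$ we define
\[
\mathcal G(t,J):=\int_J(\theta-\vartheta)\dd x-L\ell^2(1-d),\qquad d=d(t,J):=\int_J\vartheta^{-2}\dd x .
\]
The quotient $\mathcal G/\ell$ extends continuously to the degenerate intervals $J=\{x\}$, where it equals $(\theta-\vartheta)(t,x)$.
It suffices to show that $\mathcal G/\ell>0$ for $t_0\leq t<T$ and $0\leq\ell\leq1$.
At $t=t_0$ we have $\mathcal G/\ell\geq\vartheta_0-L\vartheta_0^2>0$.
Suppose that the claim fails.
By periodicity, there is a first time $t_1\in(t_0,T)$ at which the minimum of $\mathcal G/\ell$ is zero.
We derive a contradiction in four steps.

\smallskip\noindent{\em Step 1.}
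Since $\theta\geq\vartheta$ on $[t_0,t_1]$, we have $\tau_t\geq1-\tau F_+/\vartheta$ there.
Comparison with \eqref{bar} gives $\tau\geq V$ on $[t_0,t_1]$.
Consequently
\[
\frac{\tau F^2}{\theta}-F\geq\frac{VF_+^2}{\theta}-F_+\geq F_+-\frac\theta V .
\]
Subtracting \eqref{ode} from the last equation in \eqref{sys}, we find
\begin{equation}\label{diff}
c_v(\theta-\vartheta)_t\geq q_x-\frac{\theta-\vartheta}{V}+N\vartheta F_++\frac{N\vartheta^2}{V}.
\end{equation}

\smallskip\noindent{\em Step 2.}
We claim that $\theta>\vartheta$ at time $t_1$.
If $\theta=\vartheta$ at some point, let $J$ be a short interval centered at that point.
As $\theta$ is $C^1$ in $x$ and $|\vartheta_x|\leq L$, we have $\int_J(\theta-\vartheta)\dd x\leq\frac14L\ell^2+o(\ell^2)$.
Then $\mathcal G(t_1,J)<0$ for small $\ell$, which is impossible.

Hence there is an interval $J$ with $\ell>0$ and $\mathcal G(t_1,J)=0$, and it satisfies $d<1$.
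From now on everything is evaluated at $t=t_1$ on this interval.
Put $\Theta:=\max_J\vartheta\leq\delta$ and $V_*:=\min_JV$.
From $d<1$ we get $\ell<\Theta^2$, so that $\vartheta\geq\Theta-L\Theta^2\geq\Theta/2$ on $J$.
By \eqref{lip} and \eqref{ode}, $|(\ln V)_x|\leq2NA+6A/\Theta$ on $J$.
Thus the oscillation of $\ln V$ on $J$ is at most $7A\delta<\ln2$. In summary,
\begin{equation}\label{geom}
\ell<\Theta^2,\qquad \tfrac12\Theta\leq\vartheta\leq\Theta,\qquad V_*\leq V\leq2V_*\qquad\text{on }J .
\end{equation}

\smallskip\noindent{\em Step 3.}
As a function of the right endpoint, $\mathcal G$ has a local minimum at $x_2$. Therefore
\[
0=\partial_{x_2}\mathcal G=(\theta-\vartheta)(x_2)-2L\ell(1-d)+L\ell^2\vartheta(x_2)^{-2}.
\]
It follows that $\theta(x_2)\leq\Theta+2L\Theta^2\leq2\Theta\leq1$.
The function $\partial_{x_2}\mathcal G$ is Lipschitz in $x_2$, and almost everywhere
\[
\partial_{x_2}^2\mathcal G\leq\theta_x-L+2Ld+4L\ell\vartheta^{-2}+2L^2\ell^2\vartheta^{-3}.
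\]
The right-hand side is continuous, and it cannot be negative at a local minimum.
By \eqref{geom}, we have $d\leq4\ell/\Theta^2$, and we conclude that $\theta_x(x_2)\geq-32L\ell/\Theta^2$.
In the same way, $\theta(x_1)\leq2\Theta$ and $\theta_x(x_1)\leq32L\ell/\Theta^2$.
At both endpoints $\kappa\leq16\kappa_*\Theta^4$ and $\tau\geq V_*$. Hence
\begin{equation}\label{flux}
[q]_J\geq-2^{10}\kappa_*L\,\frac{\ell\Theta^2}{V_*}.
\end{equation}

\smallskip\noindent{\em Step 4.}
From $\mathcal G=0$ and \eqref{geom} we obtain
\[
\int_J\frac{\theta-\vartheta}{V}\dd x\leq\frac{L\ell^2}{V_*}\leq L\,\frac{\ell\Theta^2}{V_*},\qquad
\int_J\frac{\vartheta^2}{V}\dd x\geq\frac18\,\frac{\ell\Theta^2}{V_*}.
\]
Since $c_v\vartheta_t\leq F_+$ and $\ell^2\leq16\vartheta^4$, we also have
\[
c_vL\ell^2\,\partial_td=-2L\ell^2\int_J\vartheta^{-3}c_v\vartheta_t\dd x\geq-32L\int_J\vartheta F_+\dd x .
\]
The function $\mathcal G(\cdot,J)$ is $C^1$ in time, because $q$ and $F$ are continuous.
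Integrate \eqref{diff} over $J$ and use \eqref{flux} and \eqref{const} to get
\[
c_v\partial_t\mathcal G(t_1,J)\geq(N-32L)\int_J\vartheta F_+\dd x+\Big(\frac N8-L-2^{10}\kappa_*L\Big)\frac{\ell\Theta^2}{V_*}>0 .
\]
But $\mathcal G(t,J)>0=\mathcal G(t_1,J)$ for $t<t_1$, so that $\partial_t\mathcal G(t_1,J)\leq0$.
This contradiction proves that $\theta>\vartheta$.
Finally, \eqref{low} follows from Lemma \ref{lem_bar} and the positivity of $\theta$ on the compact set $[0,t_0]\times\overline\I$.
\end{proof}

\subsection{Bounds for the specific volume and upper bound for the temperature}\label{s4}

In the rest of Section \ref{sec2} we assume \eqref{low} instead of \eqref{cold}, and constants may also depend on the infimum in \eqref{low}.
The first equation in \eqref{sys} gives
\[
\tau(t,x)=\tau_0(x)\exp\Big(-\int_0^t\frac F\theta\Big)+\int_0^t\exp\Big(-\int_s^t\frac F\theta\Big)\mathrm ds .
\]
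By \eqref{imp} and \eqref{low}, the exponents are bounded. Hence
\begin{equation}\label{tau}
C^{-1}\leq\tau\leq C\qquad\text{on }[0,T)\times\I .
\end{equation}

Fix $T'<T$, and let $M$ be the larger of $2$ and the maximum of $\theta$ on $[0,T']\times\overline\I$.
We need a modulus of continuity for $U$ whose dependence on $M$ is explicit.

\begin{lemma}\label{lem_hol}
There is $\sigma\in(0,\frac18)$ with $\sigma^{-1}\leq C\sqrt M$ such that, for all $t\leq T'$ and all intervals $J$,
\begin{equation}\label{hol}
\int_JU_x(t,x)\dd x\leq\omega(\ell):=\min\{2A,\ C\sigma^{-1}\ell^{2\sigma}\}.
\end{equation}
Moreover,
\begin{equation}\label{dini}
\int_0^1\omega(\ell)^2\,\frac{\mathrm d\ell}{\ell}\leq C\sqrt M\ln M .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{tau}, we have $P_0\leq P\leq\Lambda P_0$ on $[0,T']$, with $P_0=c$ and $1\leq\Lambda\leq CM$.
Put $\epsilon:=(8\Lambda)^{-1/2}$, $\sigma:=\epsilon/5$, and $\Phi(z):=\int_z^\infty\mathrm e^{-y^2}\dd y$.
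Given $t_1\leq T'$ and $J=[x_1,x_2]$, define for $t\leq t_1$
\[
\chi(t,x):=s^{-\sigma}\Phi(\epsilon\varrho),\qquad s:=\ell^2+P_0(t_1-t),\qquad \varrho:=\sqrt{1+\frac{(x-x_1)^2}{s}} .
\]
With $b:=P/P_0\in[1,\Lambda]$, a direct computation gives
\[
-\frac{s^{1+\sigma}}{P_0}\,(\chi_t+P\chi_{xx})
=-\sigma\Phi(\epsilon\varrho)+\epsilon\,\mathrm e^{-\epsilon^2\varrho^2}\left[\Big(\frac12-2b\epsilon^2\Big)\frac{\varrho^2-1}{\varrho}+\frac b{\varrho^3}\right].
\]
The bracket is at least $\frac14(\varrho-\varrho^{-1})+\varrho^{-3}$.
This is at least $\frac15$, as one sees by distinguishing $\varrho\leq\frac32$ and $\varrho\geq\frac32$.
Since $\Phi(z)\leq\mathrm e^{-z^2}$ for $z\geq0$, we obtain $\chi_t+P\chi_{xx}\leq0$.

The function $U_x$ is nonnegative and solves $g_t=(Pg)_{xx}$ on $\mathbb R$.
Hence $\int_{\mathbb R}U_x\chi\dd x$ is nonincreasing in time.
At $t=0$ this integral is at most $CA(1+P_0T)^{1/2}/\epsilon$, and at $t=t_1$ we have $\chi\geq c\,\ell^{-2\sigma}$ on $J$.
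This proves \eqref{hol}, the bound $2A$ being trivial.

We may assume that $C\sigma^{-1}\geq2A$ in \eqref{hol}. Then the integral in \eqref{dini} equals
\[
4A^2\left[\frac1{4\sigma}+\frac1{2\sigma}\ln\frac{C}{2A\sigma}\right],
\]
and \eqref{dini} follows.
\end{proof}

\begin{lemma}\label{lem_up}
We have $\theta\leq C$ on $[0,T)\times\I$.
\end{lemma}

\begin{proof}
Since $|\zeta|\leq U_x$, the source term in the temperature equation satisfies
\[
P(\zeta^2-\zeta)\leq2PU_x^2+\tfrac14P\leq2PU_x^2+C_1c_v\theta,
\]
where $C_1>0$ comes from \eqref{tau}. Let $U_J$ be the mean value of $U$ over $J$, and set
\[
\mathcal E(t,J):=\int_J\big[c_v\theta+(U-U_J)^2\big]\dd x .
\]
By \eqref{U}, the term $2PU_x^2$ cancels, and we get
\begin{equation}\label{Et}
\partial_t\mathcal E\leq\left[\frac{\kappa\theta_x+2\theta(U-U_J)U_x}{\tau}\right]_J+C_1\mathcal E .
\end{equation}
With $\theta_1$ as in Lemma \ref{lem_bas}, define
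\[
b_1:=4A^2+c_v(2\theta_1+\max\theta_0),\qquad
b(\ell):=b_1+2\int_\ell^1\omega(y)^2\,\frac{\mathrm dy}{y},\qquad B(\ell):=\int_0^\ell b(y)\dd y .
\]
We claim that
\begin{equation}\label{claim}
\frac{\mathcal E(t,J)}{\ell}<\mathrm e^{2C_1t}\,\frac{B(\ell)}{\ell}\qquad\text{for }0\leq t\leq T',\ \ 0\leq\ell\leq1 .
\end{equation}
Both sides extend continuously to $\ell=0$, where the inequality reads $c_v\theta<\mathrm e^{2C_1t}b(0)$.
By the choice of $b_1$, \eqref{claim} holds for $t=0$ and also for $\ell=1$.

Suppose that equality first occurs at a time $t_1>0$.
It cannot occur with $\ell=0$.
Indeed, on short intervals around such a point, the left-hand side of \eqref{claim} would be at least $\mathrm e^{2C_1t_1}b(0)-O(\ell)$.
On the other hand, $B(\ell)/\ell\leq b(0)-c'\ell^{4\sigma}$ for small $\ell$ and some $c'>0$, and $4\sigma<1$.

Thus $\mathcal E-\mathrm e^{2C_1t_1}B$ attains its maximum $0$ on an interval $J$ with $0<\ell<1$.
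Differentiating once and twice with respect to $x_2$, we find at that endpoint
\begin{gather*}
c_v\theta+(U-U_J)^2=\mathrm e^{2C_1t_1}b(\ell)\geq b_1,\\
c_v\theta_x+2(U-U_J)U_x-\frac{2(U-U_J)^2}{\ell}\leq\mathrm e^{2C_1t_1}b'(\ell)\leq-\frac{2\omega(\ell)^2}{\ell}.
\end{gather*}
Since $U$ is nondecreasing in $x$, \eqref{hol} gives $0\leq U(x_2)-U_J\leq\omega(\ell)\leq2A$.
The first relation now shows that $\theta(x_2)\geq\theta_1$, and the second that $c_v\theta_x\leq-2(U-U_J)U_x\leq0$ at $x_2$.
By \eqref{theta1},
\[
\kappa\theta_x+2\theta(U-U_J)U_x\leq-2\Big(\frac{\kappa}{c_v}-\theta\Big)(U-U_J)U_x\leq0\qquad\text{at }x_2 .
\]
Symmetrically, the expression on the left is nonnegative at $x_1$.
Hence \eqref{Et} yields $\partial_t\mathcal E\leq C_1\mathcal E$ at $(t_1,J)$.
But $\partial_t\mathcal E\geq2C_1\mathcal E>0$ there, because $t_1$ is the first time of equality.
This proves \eqref{claim}.

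Taking $\ell=0$ in \eqref{claim} and using \eqref{dini}, we obtain $M\leq C(1+\sqrt M\ln M)$.
Therefore $M\leq C$, independently of $T'$.
\end{proof}

In particular, $\sigma\geq c$ in Lemma \ref{lem_hol}. Since $|\zeta|\leq U_x$, it follows that
\begin{equation}\label{equi}
\sup_{t<T}\int_J|\zeta(t,x)|\dd x\leq C\ell^{\,c}\qquad\text{for all intervals }J .
\end{equation}

\subsection{Estimates on derivatives}\label{s5}

From now on $\tau$, $\theta$, and $\kappa(\theta)$ are bounded from above and away from zero. We put $Z:=\zeta/\tau=F/\theta$.

\begin{lemma}\label{lem_1st}
We have
\[
\sup_{t<T}\|(\tau_x,u_x,\theta_x)(t)\|^2+\int_0^T\|(u_x,\theta_x)(t)\|_{L^\infty}^4\dd t\leq C .
\]
\end{lemma}

\begin{proof}
Let $k(\theta):=\int_1^\theta\kappa(y)\dd y$, so that $\tau q=k(\theta)_x$.
From \eqref{FP} and \eqref{sys} we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\I\tau Z^2\dd x&=-2\int_\I Z_x(\theta Z)_x\dd x-\int_\I Z^2u_x\dd x,\\
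\frac{\mathrm d}{\mathrm dt}\int_\I\tau q^2\dd x&=-2\int_\I\kappa\theta_tq_x\dd x-\int_\I q^2u_x\dd x .
\end{align*}
We have $|\theta_x|\leq C|q|$, $|u_x|\leq C(1+|Z|)$, and $|c_v\theta_t-q_x|\leq C(1+Z^2)$.
Hence, for every $\eta>0$,
\begin{equation}\label{first}
\frac{\mathrm d}{\mathrm dt}\int_\I\tau(Z^2+q^2)\dd x+c\,\|(Z_x,q_x)\|^2\leq\eta\int_\I q^4\dd x+C(\eta)\int_\I(1+Z^4)\dd x .
\end{equation}
Since $q$ vanishes on $\partial\I$, we have $\int_\I\tau q^4\dd x=-3\int_\I k(\theta)q^2q_x\dd x$.
Thus $\int_\I q^4\dd x\leq C\|q_x\|^2$, and we fix $\eta$ so small that the first term on the right of \eqref{first} is absorbed.

On an interval $J$, the Gagliardo--Nirenberg inequality gives
\[
\int_JZ^4\dd x\leq\|Z\|_{L^1(J)}\|Z\|_{L^\infty(J)}^3\leq C\|Z\|_{L^1(J)}^2\|Z_x\|_{L^2(J)}^2+C\ell^{-3}\|Z\|_{L^1(J)}^4 .
\]
Divide $\I$ into intervals of a small fixed length and use \eqref{equi}.
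This shows that the last term in \eqref{first} can be absorbed as well, up to a constant.
Consequently, $Z$ and $q$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^4(0,T;L^\infty)$.
This gives the bounds for $u_x$ and $\theta_x$.
The bound for $\tau_x$ follows from $\tau_{xt}=-Z\tau_x-\tau Z_x$ and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem_2nd}
We have $\sup_{t<T}\|(\tau,u,\theta)(t)\|_2\leq C$.
\end{lemma}

\begin{proof}
Differentiating the equations for $u$ and $\theta$ in time gives
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|u_t\|^2&=\int_\I F_tu_{xt}\dd x,\\
\frac{c_v}2\frac{\mathrm d}{\mathrm dt}\|\theta_t\|^2&=-\int_\I\big[q_t\theta_{xt}+(Fu_x)_t\theta_t\big]\dd x .
\end{align*}
These identities are valid in $X(T')$, since $F_t$ and $q_t$ are square integrable. We have
\begin{align*}
|F_t+Pu_{xt}|+|q_t-\kappa\theta_{xt}/\tau|&\leq C(1+|u_x|+|\theta_x|)(|\theta_t|+|u_x|),\\
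|(Fu_x)_t|&\leq C(1+|u_x|)|u_{xt}|+C(1+u_x^2)(|\theta_t|+|u_x|).
\end{align*}
By Cauchy's inequality and Lemma \ref{lem_1st},
\[
\frac{\mathrm d}{\mathrm dt}\big\|(u_t,\sqrt{c_v}\theta_t)\big\|^2+c\,\|(u_{xt},\theta_{xt})\|^2
\leq C\big(1+\|(u_x,\theta_x)\|_{L^\infty}^2\big)\big(1+\|\theta_t\|^2\big).
\]
Gronwall's inequality bounds $(u_t,\theta_t)$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

It follows from \eqref{sys} that $F$, and then $q$, is bounded in $L^\infty(0,T;H^1)$.
The same is therefore true of $u_x=1-\tau F/\theta$ and $\theta_x=\tau q/\kappa$.
Finally, $F_{xx}=-u_{xt}$, so that $Z=F/\theta$ is bounded in $L^2(0,T;H^2)$.
The equation $\tau_t=1-Z\tau$ and Gronwall's inequality give $\|\tau\|_2\leq C$.
\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm2}}\label{sec3}

We use the following standard local existence result. It is obtained by iteration, as in \cite{AKM}; compare also \cite{SZZ} and \cite[Proposition 3.1]{WW}.

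\begin{proposition}\label{local}
Let $\nu,\kappa\in C^3(0,\infty)$ be positive.
Suppose that the initial data satisfy \eqref{data}, $\|(\tau_0,u_0,\theta_0)\|_2\leq\Pi$, and $\tau_0,\theta_0\geq\Pi^{-1}$.
Then the problem \eqref{cns}--\eqref{bdy} has a unique solution in $X(T_0)$, where $T_0>0$ depends only on $\Pi$ and the coefficients.
\end{proposition}

Let $T^*\in(0,\infty]$ be the maximal existence time given by Proposition \ref{local}.

\subsection{Continuation criterion}

Assume that $T^*<\infty$ and that $\theta$ is bounded away from zero on $[0,T^*)\times\I$.
Then \eqref{low} holds with $T=T^*$.
By \eqref{tau} and Lemma \ref{lem_2nd}, the states $(\tau,u,\theta)(t)$ with $t<T^*$ satisfy the assumptions of Proposition \ref{local} with one and the same $\Pi$.
Starting from a time close to $T^*$, we can extend the solution beyond $T^*$, which is a contradiction.
Hence $T^*<\infty$ implies $\inf\theta=0$.

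Next, suppose that $T^*<\infty$ and that $\tau$ is bounded away from zero. Then
\[
c_v\theta_t-q_x=P(\zeta^2-\zeta)\geq-\tfrac14P\geq-C\theta .
\]
The maximum principle gives $\theta\geq\mathrm e^{-Ct/c_v}\min\theta_0$, which we have just excluded.
Hence $\inf\tau=0$ as well, and Theorem \ref{thm2} is proved.

\subsection{Global solvability}

Assume \eqref{cold}, and suppose that $T^*<\infty$.
Lemma \ref{lem_low} with $T=T^*$ shows that $\theta$ is bounded away from zero on $[0,T^*)\times\I$.
This contradicts Theorem \ref{thm2}, and so $T^*=\infty$.
Uniqueness is part of Proposition \ref{local}.
The proof of Theorem \ref{thm} is complete.

\end{document}
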